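\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathscr L}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\scp}[1]{\langle #1\rangle}

\begin{document}
\title{Mean value formulas for every radius for subelliptic evolution equations with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

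\begin{abstract}
We prove mean value formulas for weak solutions to
$$\dv_X(AXu)+X_0u+\scp{b,Xu}+cu-\partial_tu=f$$
when the coefficients are bounded and measurable, $A$ is uniformly positive, and the smooth vector fields $X_1,\dots,X_m,X_0-\partial_t$ satisfy H\"ormander's condition. No group structure is needed, and the existence of a fundamental solution is proved rather than assumed. The formulas hold for every radius. The measure in the surface formula is the classical kernel times the perimeter for almost every radius, and for every radius if $A$ is H\"older continuous and $\dv_Xb$ is bounded. An example shows that continuity of $A$ is not enough. We also obtain the H\"older continuity of weak solutions and the strong maximum principle.
\end{abstract}

\section{Introduction}

This paper concerns mean value formulas for the equation
\begin{equation}\label{eq}
\LL u:=\dv_X(AXu)+Yu+\scp{b,Xu}+cu=f
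\end{equation}
in an open set $\Omega\subset\R^{N+1}$. We write $z=(x,t)$, we consider smooth vector fields $X_j=\sum_{k=1}^N\varphi^j_k(z)\partial_{x_k}$, $j=0,\dots,m$, and we put
$$X=(X_1,\dots,X_m),\qquad Y=X_0-\partial_t,\qquad \dv_XF=-\sum_{j=1}^mX_j^*F_j .$$
If the $X_j$ are divergence free, the principal part of $\LL$ is $\sum X_i(a_{ij}X_j)$. In general the two expressions differ by a first order term. Our standing assumptions are the following.
\begin{description}
\item[{\rm[H]}] The Lie algebra generated by $X_1,\dots,X_m,Y$ has rank $N+1$ at every point.
\item[{\rm[C]}] $A=(a_{ij})$, $b$ and $c$ are bounded and measurable, $A$ is symmetric, and $\scp{A\xi,\xi}\ge\Lambda^{-1}|\xi|^2$ for some $\Lambda\ge1$ and all $\xi\in\R^m$.
\end{description}

Mean value formulas on level sets of a fundamental solution go back, for the heat equation, to Pini \cite{Pi} and Watson \cite{Wa}. Operators with smooth coefficients were treated by Fabes and Garofalo \cite{FG}, by Garofalo and Lanconelli \cite{GL} and, in great generality, by Cupini and Lanconelli \cite{CL}. Malagoli, Pallara and Polidoro \cite{MPP} considered classical solutions of uniformly parabolic equations with non-smooth coefficients.

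Our starting point is the theorem of Pallara and Polidoro \cite[Theorem 2.2]{PP} on classical solutions to \eqref{eq}. Besides [H] and the ellipticity of $A$, it requires that
\begin{itemize}
\item $X_1,\dots,X_m,Y$ be invariant and homogeneous on a homogeneous Lie group;
\item $a_{ij}$, $b_j$, $c$, $X_ia_{ij}$ and $X_jb_j$ be continuous;
\item the adjoint operator have a classical fundamental solution, with bounded superlevel sets, satisfying a vanishing integral condition.
\end{itemize}
Its surface formula holds for almost every radius. Pecorella and Rebucci \cite{PR} later constructed the fundamental solution for parabolic operators on Carnot groups, assuming that the coefficients and the above derivatives are H\"older continuous.

We remove the three requirements, and we obtain the formulas for every radius (Theorem \ref{T2}). For measurable $A$ the surface integral is taken with respect to a measure $\mu_r$, which has the classical form for almost every $r$. It has that form for \emph{every} $r$ in the setting of \cite{PP}, and also when $A$ is only H\"older continuous (Theorem \ref{T3}). This is false for continuous $A$, even if $N=1$ (Proposition \ref{counter}). The strong maximum principle is proved in \cite{PP} when $\dv_Xb-c>0$, under a further geometric condition, and in \cite{PR} when $\dv_Xb-c\ge0$. Theorem \ref{T4} needs none of these conditions.

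Before a mean value formula can even be stated, weak solutions must be shown to be continuous. For Kolmogorov operators this is known, see \cite{WZ,GIMV,ADG}; see also \cite{AR} for their fundamental solution and \cite{AEP} for the strong maximum principle in the kinetic case. For general vector fields with drift, the closest work we know is that of Dietert and Hirsch \cite{DH}. They prove local boundedness, and a weak Harnack inequality at a fixed scale under hypotheses on cut-off functions and on a dual problem. They also announce an application to the general case by the method of Rothschild and Stein, which we have not seen in print. We give a complete proof of H\"older continuity under [H] and [C]. The local bound follows the comparison method of \cite{GIMV,DH}, and the logarithmic transform is the classical one of Nash and Moser. The propagation of positivity is obtained by a different argument, based on compactness and on Krener's theorem \cite{Kr}.

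Section 2 contains the definitions and the statements. Section 3 is devoted to regularity. The mean value formulas and the maximum principle are proved in Section 4, the surface measure is identified in Section 5, and Section 6 contains the examples.

\section{Preliminaries and the Main Results}

\subsection{Weak solutions and perimeters}

Let $W(\Omega)$ be the space of functions $u\in L^2_\loc(\Omega)$ with $Xu\in L^2_\loc(\Omega)$. A \emph{weak solution} to \eqref{eq} is a function $u\in W(\Omega)$ that satisfies the equation in the sense of distributions. The same definition applies to the adjoint operator
$$\LL^*v=\dv_X(AXv-bv)-Yv+(c-\dv Y)v .$$
Classical solutions in the sense of \cite{PP} are weak solutions. Weak solutions with locally bounded right hand side will turn out to be continuous, and we always use the continuous representative.

The perimeter $P_X(E,\cdot)$ of a set $E$ is the total variation of the distribution $X\chi_E$. If $w\in W(\Omega)$ and $g\ge0$ is a Borel function, the coarea formula \cite[Theorem 2.3.5]{FSS} gives
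\begin{equation}\label{coarea}
\int_\Omega g\,|Xw|\,dz=\int_\R\Big(\int_\Omega g\,dP_X(\{w>y\},\cdot)\Big)dy .
\end{equation}

\subsection{The fundamental solution}

Let $U$ be an open neighborhood of $z_0=(x_0,t_0)$ and let $U^-=U\cap\{t<t_0\}$.

\begin{definition}\label{fund}
A \emph{fundamental solution} of $\LL^*$ in $U$ with pole $z_0$ is a weak solution $\Gamma\ge0$ to $\LL^*\Gamma=0$ in $U^-$ such that
$$\lim_{t\uparrow t_0}\int\Gamma(x,t)\varphi(x,t)\,dx=\varphi(z_0)\qquad\text{for every }\varphi\in C_c(U).$$
A \emph{weight} is a positive weak solution $h$ to $\LL^*h=-q$ in $U$, for some $q\in L^\infty_\loc(U)$.
\end{definition}

These properties of $\Gamma$ are the ones used in the proof of \cite[Theorem 2.2]{PP}, with $U=\R^{N+1}$. The classical formulas correspond to
\begin{equation}\label{h1}
h\equiv1,\qquad q=\dv_Xb+\dv Y-c .
\end{equation}
This choice is allowed exactly when $\dv_Xb$ is locally bounded. Other weights, in the spirit of Doob's transform, will allow us to treat every bounded $b$. We set $\gamma=\Gamma/h$ and
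$$\Omega_r=\{z\in U^-:\gamma(z)>\tfrac1r\},\qquad \psi_r=\{z\in U^-:\gamma(z)=\tfrac1r\},$$
$$\EE=h\scp{AX\gamma,X\gamma},\qquad K=\frac{\EE}{|X\gamma|},\qquad M=\frac{\EE}{\gamma^2},$$
with $K=0$ where $X\gamma=0$.

\subsection{Statement of the main results}

In all statements [H] and [C] are in force.

\begin{theorem}\label{T1}
\begin{enumerate}
\item[(i)] Weak solutions to $\LL u=f$ and to $\LL^*u=f$, with $f\in L^\infty_\loc$, are locally H\"older continuous.
\item[(ii)] For every bounded open set $U\ni z_0$ there is a fundamental solution in $U$ with pole $z_0$ which, extended by zero to $t\ge t_0$, is continuous on $\overline U\setminus\{z_0\}$.
\item[(iii)] In a neighborhood of $z_0$ there is a weight with $q=0$.
\end{enumerate}
\end{theorem}

If $\Gamma$ is as in (ii) and $\inf_Uh>0$, the sets $\Omega_r$ shrink to $z_0$ as $r\to0$. The next theorem then applies to all small radii.

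\begin{theorem}\label{T2}
Let $\Gamma$ be any fundamental solution in $U$ with pole $z_0$, and let $h$ be any weight. For every $r>0$ the distribution
\begin{equation}\label{mur}
\mu_r:=\LL^*\big(\Gamma-\tfrac hr\big)_+-\tfrac qr\,\chi_{\Omega_r}
\end{equation}
is a non-negative Radon measure on $U^-$, concentrated on $\psi_r$. For almost every $r$ it equals $K\,P_X(\Omega_r,\cdot)$.

Let $u$ be a weak solution to $\LL u=f$ in $\Omega\ni z_0$, with $f\in L^\infty_\loc(\Omega)$. For \emph{every} $r$ such that $\overline{\Omega_r}$ is a compact subset of $U\cap\Omega$ we have
\begin{align}
u(z_0)&=\int_{\psi_r}u\,d\mu_r+\int_{\Omega_r}f\big(\tfrac hr-\Gamma\big)dz+\frac1r\int_{\Omega_r}qu\,dz,\label{S}\\
u(z_0)&=\frac1r\int_{\Omega_r}Mu\,dz+\frac1r\int_0^r\Big(\int_{\Omega_\varrho}f\big(\tfrac h\varrho-\Gamma\big)dz+\frac1\varrho\int_{\Omega_\varrho}qu\,dz\Big)d\varrho,\label{V}
\end{align}
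and all the integrals converge absolutely.
\end{theorem}

\begin{theorem}\label{T3}
Let $\dv_Xb$ be locally bounded, let $h\equiv1$, and let $\Gamma$ be any fundamental solution. Assume one of the following conditions:
\begin{enumerate}
\item[(a)] $A$ is locally H\"older continuous;
\item[(b)] $A$ and $X\Gamma$ are continuous, and $X_iX_j\Gamma,\ Y\Gamma\in L^1_\loc(U^-)$ for $i,j=1,\dots,m$.
\end{enumerate}
Then $X\Gamma$ is continuous in $U^-$. For \emph{every} $r>0$ the measure $\mu_r$ vanishes on $\{X\Gamma=0\}$, the set $\Omega_r$ has locally finite perimeter in $\{X\Gamma\ne0\}$, and
\begin{equation}\label{KP}
\mu_r=\frac{\scp{AX\Gamma,X\Gamma}}{|X\Gamma|}\,P_X(\Omega_r,\cdot)\qquad\text{in }\{X\Gamma\ne0\}.
\end{equation}
\end{theorem}

The hypotheses of \cite[Theorem 2.2]{PP} imply (b). In that setting \eqref{S} becomes the surface formula of \cite{PP}, now valid for every radius; see Remark \ref{group}. We do not determine the exact modulus of continuity of $A$ that separates (a) from the counterexample in Section 6.

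The \emph{attainable set} $\mathscr A_{z_0}$ consists of the endpoints of the absolutely continuous curves in $\Omega$ that start at $z_0$ and solve $\dot z=Y(z)+\sum_j\omega_jX_j(z)$ with controls $\omega_j\in L^2$.

\begin{theorem}\label{T4}
Let $u$ be a weak solution to $\LL u=f$ in $\Omega$, with $f\in L^\infty_\loc(\Omega)$. Suppose that $u(z_0)=\max_\Omega u$ and that $f\ge c\,u(z_0)$ a.e. Then $u=u(z_0)$ in $\overline{\mathscr A_{z_0}}\cap\Omega$. The interior of this set is dense in it, and $f=c\,u(z_0)$ a.e.\ in that interior.
\end{theorem}

The hypothesis on $f$ holds if $f\ge0$ and either $c=0$, or $c\le0\le u(z_0)$. Theorem \ref{T4} thus extends to rough coefficients the principles of Bony \cite{Bo} and Amano \cite{Am}.

\section{Regularity of weak solutions}

Time plays no role in this section. Here $X_1,\dots,X_m,Y$ are any smooth vector fields satisfying the rank condition in an open set $O\subset\R^n$, so the results also hold with $-Y$ in place of $Y$. We write $\|\cdot\|$ for the $L^2$ norm and $B_r$ for Euclidean balls.

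\subsection{Chain rule and local boundedness}

Let $u\in W(O)$ and $G,g\in L^2_\loc(O)$ satisfy
\begin{equation}\label{div}
Yu+\dv_XG+g=0 .
\end{equation}
By Friedrichs' commutator lemma, the standard mollifications satisfy
\begin{equation}\label{Fr}
Xu_\e\to Xu,\qquad Yu_\e+\dv_XG_\e+g_\e\to0\qquad\text{in }L^2_\loc(O).
\end{equation}
If \eqref{div} holds with $\ge$, the negative part of the second expression tends to $0$ in $L^2_\loc$.

\begin{lemma}\label{chain}
(i) Let $u=(u_1,\dots,u_l)$, where $u_i\in W(O)$ satisfies \eqref{div} with data $G_i,g_i$. If $\Theta\in C^2(\R^l)$ has bounded Hessian, then
$$Y\Theta(u)+\dv_X\sum_i\Theta_i(u)G_i+\sum_i\Theta_i(u)g_i=\sum_{i,j}\Theta_{ij}(u)\scp{G_i,Xu_j}.$$
If $l=1$, $\Theta'\ge0$ and \eqref{div} holds with $\ge$, this formula holds with $\ge$.

(ii) Let $u$ satisfy \eqref{div}. Let $w\in W(O)$ and $H,k\in L^2_\loc$ be such that $\nu=Yw+\dv_XH+k$ is a Radon measure. Then, in the sense of distributions,
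$$Y(uw)+\dv_X(wG+uH)+wg+uk-\scp{G,Xw}-\scp{H,Xu}=\lim_{\e\to0}u_\e\nu .$$
\end{lemma}

\begin{proof}
Apply the chain rule and the Leibniz rule to $u_\e$, leaving $w$ unchanged, and use \eqref{Fr}.
\end{proof}

\begin{definition}
A function $u\in W(O)$ is a \emph{$(\Lambda,\kappa)$-subsolution} if \eqref{div} holds with $\ge$ for some $G,g$ such that
$$\scp{G,Xu}\ge\Lambda^{-1}|Xu|^2-\Lambda(|u|+\kappa)^2,\qquad |G|+|g|\le\Lambda(|Xu|+|u|+\kappa).$$
It is a \emph{$(\Lambda,\kappa)$-solution} if equality holds in \eqref{div}, and a \emph{$(\Lambda,\kappa)$-supersolution} if $-u$ is a $(\Lambda,\kappa)$-subsolution.
\end{definition}

Weak solutions to $\LL u=f$ or $\LL^*u=f$ are locally $(\Lambda,\|f\|_\infty)$-solutions, for the drift $Y$ or $-Y$ and a suitable $\Lambda$. For every $(\Lambda,\kappa)$-solution, Lemma \ref{chain} with $\Theta(u)=u^2$ gives the Caccioppoli inequality
\begin{equation}\label{Cacc}
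\|Xu\|_{L^2(O')}\le C(\|u\|_{L^2(O'')}+\kappa),\qquad O'\Subset O''\Subset O .
\end{equation}

We shall consider sequences of systems $(X^k,Y^k)$ that converge in $C^\infty_\loc(O)$ to a system $(X,Y)$ satisfying the rank condition. Constant sequences are allowed. We call a constant \emph{uniform} if it works for all large $k$.

\begin{lemma}\label{sub}
Let $B\Subset O$ be a ball and $\mathcal K\subset B$ a compact set. There are uniform constants $s>0$, $p>2$ and $C$ with the following property. Let $v\in W(B)$ be supported in $\mathcal K$, let $G,g\in L^2(B)$, and set $\mathcal N=\|v\|+\|Xv\|+\|G\|+\|g\|$.
\begin{enumerate}
\item[(i)] If $Yv+\dv_XG+g=0$ in $B$, then $\|v\|_{H^s}\le C\mathcal N$.
\item[(ii)] If $v\ge0$ and $Yv+\dv_XG+g\ge0$ in $B$, then $\|v\|_{L^p}\le C\mathcal N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) H\"ormander's estimate \cite[Sections 3--5]{Ho} states that, for some $s>0$ and all smooth $v$ supported in a fixed compact set, $\|v\|_{H^s}\le C(\|v\|+\|Xv\|+\|Yv\|')$. Here $\|\cdot\|'$ is the norm dual to $\|v\|+\|Xv\|$. Together with \eqref{Fr}, this proves (i) for a fixed system.

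A uniform version of the estimate appears in \cite{BL}. The one we need can be deduced from the fixed case as follows. If it fails, then after passing to a subsequence there are functions $v_k$ with $\mathcal N\le1$ and $\|v_k\|_{H^{1/k}}\ge4^k$, while the $k$-th system is within $2^{-k^2}$ of the limit in $C^k(\overline B)$. Choose $\chi,\zeta\in C_c^\infty(]1,2[)$ with $\zeta\not\equiv0$ and $\chi=1$ on the support of $\zeta$. On $B\times\R$ put
$$\widetilde X=X+\sum_k\chi(2^k\theta)(X^k-X),\qquad \widetilde Y=Y+\sum_k\chi(2^k\theta)(Y^k-Y).$$
These fields are smooth, and the system $((\widetilde X,\partial_\theta),\widetilde Y)$ satisfies the rank condition near $\mathcal K\times\{0\}$. The estimate for this single system, applied to $v_k(z)\zeta(2^k\theta)$, gives $\|v_k\|_{H^s}\le C2^k$ for large $k$. This is a contradiction.

(ii) Let $\mathscr Pe=\dv_X(Xe)+Ye$ and fix $\lambda\ge1+\sup_B|\dv Y|$. By the Lax--Milgram theorem, for $S\in H^{-1}(B)$ there is $e\in H^1_0(B)$ with
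\begin{equation}\label{visc}
(\lambda-\mathscr P-\e\Delta)e=S,\qquad \|e\|^2+\|Xe\|^2+\e\|\nabla e\|^2\le\scp{S,e}.
\end{equation}
By \eqref{Fr} we may assume $v$ smooth, enlarging $\mathcal K$ slightly. Take $S=\dv_X(G-Xv)+g+\lambda v-\e\Delta v$. Then $(\lambda-\mathscr P-\e\Delta)(v-e)\le0$, and testing with $(v-e)_+$ gives $v\le e$. A weak limit as $\e\to0$ is a function $e\ge v$ such that $\|e\|+\|Xe\|\le C\mathcal N$ and
$$Ye+\dv_X(Xe+G-Xv)+g+\lambda(v-e)=0 .$$
Apply (i) to the product of $e$ and a cut-off function, and use the Sobolev embedding.
\end{proof}

\begin{lemma}\label{DG}
Let $B_R\Subset O$, $R\le1$. There are uniform constants $c,\sigma>0$, depending on $\Lambda$, such that for $0<r<r'\le R$ every $(\Lambda,1)$-subsolution with $\|u_+\|_{L^2(B_{r'})}\le c(r'-r)^\sigma$ satisfies $u\le1$ a.e.\ in $B_r$. Moreover, every $(\Lambda,\kappa)$-solution satisfies
$$\|u\|_{L^\infty(B_{R/2})}\le C(\|u\|_{L^1(B_R)}+\kappa)$$
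with a uniform constant $C$.
\end{lemma}

\begin{proof}
Set $\ell_j=1-2^{-j}$, $r_j=r+2^{-j}(r'-r)$, $T=2^j/(r'-r)$ and $I_j=\int_{B_{r_j}}(u-\ell_j)_+^2$. Let $\ell'=(\ell_j+\ell_{j+1})/2$ and $E=B_{r_j}\cap\{u>\ell'\}$. Then
$$|E|\le\int_E(|u|+1)^2\le CT^2I_j .$$
Choose a smooth convex function $\beta$ with $\beta=0$ on $]-\infty,\ell']$, $\beta'=1$ on $[\ell_{j+1},\infty[$ and $\beta''\le C2^j$. The function $v=\beta(u)$ lies between $(u-\ell_{j+1})_+$ and $(u-\ell_j)_+$. Let $\eta$ be a cut-off function between $B_{r_{j+1}}$ and $B_{r_j}$ with $|\nabla\eta|\le CT$.

We apply Lemma \ref{chain} to $\Theta=\beta^2/2$ and test with $\eta^2$. Since $\beta\beta''\le C$, we find $\|\eta Xv\|\le CT^2I_j^{1/2}$. Next, $|u|\le1$ wherever $\beta''(u)\ne0$, so Lemma \ref{chain} with $\Theta=\beta$ gives
$$Yv+\dv_X(\beta'(u)G)+\beta'(u)g+CT\chi_E\ge0\qquad\text{in }B_{r_j}.$$
Lemma \ref{sub}(ii), applied to $\eta^2v$, now yields $\|\eta^2v\|_{L^p}\le CT^3I_j^{1/2}$. Hence
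$$I_{j+1}\le\|\eta^2v\|_{L^p}^2|E|^{1-2/p}\le CT^8I_j^{2-2/p}.$$
Since $2-2/p>1$, we get $I_j\to0$ whenever $I_0$ is smaller than a suitable multiple of a power of $r'-r$. This is the first assertion.

By homogeneity, solutions satisfy $\|u\|_{L^\infty(B_r)}\le\kappa+C(r'-r)^{-\sigma}\|u\|_{L^2(B_{r'})}$. The second assertion follows from $\|u\|^2\le\|u\|_{L^\infty}\|u\|_{L^1}$ and the usual absorption argument over the radii.
\end{proof}

\subsection{Propagation of zeros}

Let $\mathcal Z=\{Y+\sum_j\omega_jX_j:\omega\in\R^m\}$. Let $\mathscr R$ be the set of points reached from $z_0$, within $O$, by following finitely many forward integral curves of fields in $\mathcal Z$. Denote by $D$ the interior of $\mathscr R$.

We use Krener's theorem \cite{Kr} in the following form. For $z\in O$ and $\e>0$ there are $Z_1,\dots,Z_n\in\{Y,Y+X_1,\dots,Y+X_m\}$ and $\bar s\in\,]0,\e[^n$ such that
\begin{equation}\label{Kre}
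s\mapsto e^{s_nZ_n}\cdots e^{s_1Z_1}z\quad\text{has rank $n$ at }\bar s .
\end{equation}
Indeed, if the first $l<n$ factors parametrize an $l$-dimensional submanifold, then by the rank condition one of the fields fails to be tangent to it at some point. We take that field as $Z_{l+1}$. The same statement holds for the backward flows. In particular $\mathscr R\subset\overline D$, and $D$ is not empty.

\begin{proposition}\label{prop}
Let $\e_k\downarrow0$, and let $u_k\ge0$ be $(\Lambda,\e_k)$-supersolutions for the systems $(X^k,Y^k)\to(X,Y)$. Assume that, for every neighborhood $V$ of $z_0$, $\operatorname{ess\,inf}_Vu_k\le\e_k$ for large $k$. Then a subsequence of $(u_k)$ tends to $0$ a.e.\ in the set $D$ defined by $(X,Y)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the logarithmic transform.} The function $\phi(s)=\log(1+1/s)$ satisfies $\phi'<0$ and $\phi'^2\le\phi''\le s^{-2}$. Put $W_k=\phi(u_k+\e_k)$ and $L_k=\phi(\e_k)$. Lemma \ref{chain}, applied to the subsolution $-u_k$, gives a field $H_k$ such that
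$$Y^kW_k+\dv_{X^k}H_k\ge\tfrac1{2\Lambda}|X^kW_k|^2-C,\qquad |H_k|\le\Lambda(|X^kW_k|+1).$$
As $0\le W_k\le L_k$, testing with the square of a cut-off function shows that $\int|X^kW_k|^2\le CL_k$ on compact sets. Thus $w_k=W_k/L_k$ takes values in $[0,1]$, the fields $X^kw_k$ and $H_k/L_k$ tend to $0$ in $L^2_\loc$, and
$$\nu_k:=Y^kw_k+\dv_{X^k}(H_k/L_k)+C/L_k$$
are non-negative measures with locally bounded masses. Along a subsequence $w_k\to w$ weakly$^*$ in $L^\infty$, and
\begin{equation}\label{lim}
0\le w\le1,\qquad Xw=0,\qquad Yw\ge0 .
\end{equation}

We claim that $z_0$ belongs to the support of $w$. The function $3-u_k/\e_k$ is a $(16\Lambda,1)$-subsolution bounded above by $3$. For small $r$ and large $k$, its essential supremum on $B_{r/2}(z_0)$ is at least $2$. By Lemma \ref{DG}, $|\{u_k<3\e_k\}\cap B_r(z_0)|\ge c(r)>0$. On this set $w_k\ge\phi(4\e_k)/\phi(\e_k)$, which tends to $1$. Hence $\int_{B_r(z_0)}w\ge c(r)$.

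\emph{Step 2: strong convergence.} Fix a ball $B\Subset O$. Letting $\e\to0$ in \eqref{visc}, we find $e_k$ such that
$$Y^ke_k+\dv_{X^k}(X^ke_k)+w_k-w-\lambda e_k=0\ \text{ in }B,\qquad \|e_k\|^2+\|X^ke_k\|^2\le\int_B(w_k-w)e_k .$$
The sequence $(e_k)$ is bounded in $L^2(B)$, and by Lemma \ref{sub}(i) it is precompact in $L^1(B)$. The last integral therefore tends to $0$, so $e_k\to0$ and $X^ke_k\to0$ in $L^2(B)$. For fixed $\delta>0$ the functions $\pm e_k/\delta$ are $(\Lambda_\delta,1)$-solutions, with $\Lambda_\delta$ independent of $k$. By Lemma \ref{DG}, $e_k\to0$ in $L^\infty_\loc(B)$.

Apply Lemma \ref{chain}(ii) to $e_k$ and $w_k$, and test with $\eta\in C_c^\infty(B)$. The right hand side tends to $0$, because the masses of $\nu_k$ are locally bounded. So do all the terms on the left other than $\int\eta w_k(w_k-w)$. Hence this term tends to $0$ too, and $w_k\to w$ in $L^2_\loc(O)$.

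\emph{Step 3: positivity of $w$ in $D$.} By \eqref{lim}, $Zw\ge0$ for every $Z\in\mathcal Z$. Mollifying and integrating along the flow, we get for each $s>0$ that $w(e^{sZ}z)\ge w(z)$ for a.e.\ $z$ whose trajectory stays in $O$. The support of $w$ therefore contains $\mathscr R$.

Fix $z_1\in D$. By the backward version of \eqref{Kre} there is a map $\Psi(s,z)=e^{-s_nZ_n}\cdots e^{-s_1Z_1}z$ such that $\Psi(\cdot,z_1)$ has rank $n$ at some $\bar s\in\,]0,\infty[^n$, with the corresponding path contained in $D$. Let $\Sigma$ be a small ball centered at $\bar s$. For $z$ close to $z_1$, $\Psi(\cdot,z)$ is a diffeomorphism of $\Sigma$ onto a set containing a fixed ball $B'\subset D$. For a.e.\ such $z$,
$$|\Sigma|\,w(z)\ge\int_\Sigma w(\Psi(s,z))\,ds\ge c\int_{B'}w>0 .$$
Thus $w>0$ a.e.\ in $D$. Along a further subsequence $w_k\to w$ a.e., so $W_k\to\infty$ and $u_k\to0$ a.e.\ in $D$.
\end{proof}

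\subsection{Lifting and H\"older continuity}\label{lifting}

We recall the lifting and approximation theorems of Rothschild and Stein \cite{RS}. For the case with drift see \cite{BBP} and the statements in \cite[Section 3.1]{BZ}. Near any point one can add variables, and add to each field a combination of derivatives in the new variables, so that the following holds. We keep the same names for the lifted fields and for the dimension.

There is a homogeneous group on $\R^n$, with diagonal dilations $\mathsf D_\delta$ and homogeneous dimension $Q$. On it there are left invariant, divergence free fields $\widehat X_j$ of degree one and $\widehat Y$ of degree two, which satisfy the rank condition. The coordinates of weight one are $\xi'=(\xi_1,\dots,\xi_m)$, and $\widehat X_j\xi_i=\delta_{ij}$, $\widehat Y\xi_i=0$ for $i\le m$. There is also a frame of commutators $Z_1,\dots,Z_n$ of the lifted fields, with $Z_j=X_j$ for $j\le m$, such that the charts $\Phi_{z,\delta}(\xi)=\exp\big(\sum_i(\mathsf D_\delta\xi)_iZ_i\big)z$ have these properties, locally uniformly in $z$:
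\begin{enumerate}
\item[(L1)] $\Phi_{z,\delta}^*(\delta X_j)=\widehat X_j+O(\delta)$ and $\Phi_{z,\delta}^*(\delta^2Y)=\widehat Y+O(\delta)$ in $C^\infty_\loc(\R^n)$ as $\delta\to0$;
\item[(L2)] the sets $\BB(z,\delta)=\Phi_{z,\delta}(B_1)$ are the balls of a quasi-distance $\rho$, with $c|z-z'|\le\rho(z,z')\le C|z-z'|^\iota$ for some $\iota>0$, and the Jacobian of $\Phi_{z,\delta}$ is comparable to $\delta^Q$.
\end{enumerate}
We write $\widehat B_R=\mathsf D_RB_1$, so that $\Phi_{z,\delta}(\widehat B_R)=\BB(z,R\delta)$. We call the fields in (L1) the \emph{rescaled system}.

A function is lifted by making it independent of the new variables. The expression $\sum X_jG_j$ is unchanged by lifting and is invariant under changes of coordinates. It differs from $\dv_XG$ by $\sum(\dv X_j)G_j$. Hence lifting and rescaling preserve the form of our equations, up to bounded multiples of $G$ that we include in $g$.

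\begin{theorem}\label{holder}
For $O'\Subset O''\Subset O$ there are $\alpha>0$ and $C$, depending on $\Lambda$, on the fields and on the sets, such that every $(\Lambda,\kappa)$-solution satisfies $\|u\|_{C^\alpha(O')}\le C(\|u\|_{L^1(O'')}+\kappa)$.
\end{theorem}

\begin{proof}
The statement is local, so we may lift and let $z$ vary in a small compact set. We claim that for every $\Lambda'$ there is $\vartheta\in\,]0,1[$ with the following property. If $\delta\le\vartheta$, and $w$ and $1-w$ are non-negative $(\Lambda',\vartheta)$-solutions in $B_1$ for the rescaled system, then $\osc_{\widehat B_\vartheta}w\le1-\vartheta$.

Otherwise take a counterexample $w_k$ for $\vartheta=1/k$. By (L1), Proposition \ref{prop} applies both to $w_k$ and to $1-w_k$, with $z_0=0$ and $\e_k=1/k$. Along a subsequence both tend to $0$ a.e.\ in the same non-empty open set, which is impossible.

Now let $\kappa'=\kappa+\sup|u|$, the supremum being taken in a neighborhood of our compact set. It is controlled by Lemma \ref{DG}. Put
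$$w=J^{-1}\Big(u\circ\Phi_{z,\delta}-\inf_{\BB(z,\delta)}u\Big),\qquad J=\osc_{\BB(z,\delta)}u+\delta\kappa'/\vartheta .$$
Then $w$ and $1-w$ are non-negative $(\Lambda',\vartheta)$-solutions, with fields $\pm\delta J^{-1}G\circ\Phi_{z,\delta}$ and with $\Lambda'$ independent of $z$, $\delta$ and $\vartheta$. The claim gives, for small $\delta$,
$$\osc_{\BB(z,\vartheta\delta)}u\le(1-\vartheta)\osc_{\BB(z,\delta)}u+\delta\kappa'/\vartheta .$$
Iteration and (L2) conclude the proof.
\end{proof}

\section{Proof of the mean value formulas}

\begin{proof}[Proof of Theorem \ref{T1}]
Part (i) follows from Theorem \ref{holder}.

For (ii), take a cylinder $\mathcal C=B\times\,]-T,T[\ \supset\overline U$ and a bounded function $\rho\ge0$. Solve the backward uniformly parabolic problem
$$\LL^*v+\e\Delta_xv=-\rho\ \text{ in }\mathcal C,\qquad v=0\ \text{ for }t=T\text{ and for }x\in\partial B .$$
The solution is non-negative, and it vanishes for $t\ge t_0$ if $\rho$ does. The energy estimate bounds $\|v\|+\|Xv\|$ independently of $\e$. Test with $\min(v/\delta,1)$ and let $\delta\to0$. The term containing $b$ is at most $C\int_{\{0<v<\delta\}}|Xv|$, which tends to $0$. Gronwall's lemma then gives
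\begin{equation}\label{L1}
\sup_t\int_Bv(x,t)\,dx\le C\|\rho\|_{L^1}.
\end{equation}
Letting $\e\to0$, we obtain a weak solution $v\ge0$ to $\LL^*v=-\rho$ in $\mathcal C$ with the same properties.

Let $v_k$ correspond to a function $\rho_k$ with integral one, supported in $B_{1/k}(z_0)\cap\{t<t_0\}$. By \eqref{L1}, Theorem \ref{holder} and \eqref{Cacc}, the fields $Xv_k$ are eventually bounded in $L^2$ on each compact subset of $\mathcal C\setminus\{z_0\}$, and a subsequence of $(v_k)$ converges locally uniformly there. Its limit $\Gamma\ge0$ solves $\LL^*\Gamma=0$ in $\mathcal C\setminus\{z_0\}$ and vanishes for $t\ge t_0$.

Let $\varphi\in C_c^\infty(B)$ equal $1$ near $x_0$. For $\tau<t_0$ and large $k$ the equation gives
$$\int v_k(x,\tau)\varphi\,dx=1+\int_{\{\tau<t<t_0\}}\Big(v_k\big(X_0\varphi+\scp{b,X\varphi}+c\varphi\big)-\scp{AXv_k,X\varphi}\Big)dz .$$
Since $X\varphi$ vanishes near $z_0$, the last integral is bounded by $C_\varphi(t_0-\tau)^{1/2}$. Hence $\int\Gamma(x,\tau)\varphi\,dx\to1$ as $\tau\uparrow t_0$. Moreover $\Gamma(\cdot,\tau)\to0$ locally uniformly away from $x_0$. Thus $\Gamma$ is a fundamental solution.

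For (iii), choose $\delta>0$ so small that the integral curve of $-Y$ from $z_0$ enters $\{t>t_0+\delta\}$ before leaving $\mathcal C$. Let $h\ge0$ be the solution constructed above for $\rho=\chi_{\{t>t_0+\delta\}}$. Suppose that $h(z_0)=0$. Proposition \ref{prop}, with drift $-Y$ and $u_k=h$, shows that $h$ vanishes in an open set whose closure contains that curve. Then $h$ vanishes in an open set where $\LL^*h=-1$, which is absurd. So near $z_0$ we have $h>0$ and $\LL^*h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\omega\in C_c^\infty(]0,\infty[)$ and $\beta(s)=\int(s-y)_+\omega(y)\,dy$. We apply Lemma \ref{chain}(i), with drift $-Y$, to $(u_1,u_2)=(\Gamma,h)$ and $\Theta(u_1,u_2)=u_2\beta(u_1/u_2)$. This is legitimate because $\Gamma$, $h$ and $1/h$ are locally bounded in $U^-$. Since $\Theta$ is homogeneous of degree one, $\sum\Theta_iu_i=\Theta$ and $\sum_i\Theta_{ij}u_i=0$. We obtain
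\begin{equation}\label{Kato}
\LL^*\big(h\beta(\gamma)\big)=\omega(\gamma)\,\EE+q\big(\gamma\beta'(\gamma)-\beta(\gamma)\big)\qquad\text{in }U^-.
\end{equation}
Take $\omega=\omega_\e\ge0$ with integral one and support in $]\frac1r,\frac1r+\e[$, and let $\e\to0$. Then $h\beta(\gamma)\to v:=(\Gamma-h/r)_+$ in $W(U^-)$, and $\gamma\beta'(\gamma)-\beta(\gamma)\to\frac1r\chi_{\Omega_r}$ boundedly. Therefore
\begin{equation}\label{approx}
\omega_\e(\gamma)\,\EE\,dz\to\mu_r
\end{equation}
in the sense of distributions. So $\mu_r$ is a non-negative measure concentrated on $\psi_r\cap\overline{\Omega_r}$.

By \eqref{mur} and Fubini's theorem, \eqref{Kato} also says that $\int\omega(y)\mu_{1/y}\,dy=\omega(\gamma)\EE\,dz$ for every $\omega$. Hence, for every Borel function $g\ge0$,
\begin{equation}\label{dis}
\int_0^\infty\Big(\int g\,d\mu_{1/y}\Big)dy=\int_{\{\gamma>0\}}g\,\EE\,dz .
\end{equation}
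We have $\EE=K|X\gamma|$, and $P_X(\Omega_{1/y},\cdot)$ is concentrated on $\{\gamma=y\}$. Compare \eqref{dis} with \eqref{coarea} for $g=\omega(\gamma)\varphi$, with $\varphi$ in a countable dense subset of $C_c(U^-)$. It follows that $\mu_r=KP_X(\Omega_r,\cdot)$ for almost every $r$.

Assume now that $\overline{\Omega_r}$ is a compact subset of $U\cap\Omega$. By Definition \ref{fund}, $\Gamma\in L^1(\Omega_r)$. We claim that
\begin{equation}\label{trace}
\lim_{t\uparrow t_0}\int v(x,t)u(x,t)\,dx=u(z_0).
\end{equation}
Let $\varphi\in C_c(U\cap\Omega)$ be non-negative and equal to $1$ on $\overline{\Omega_r}\cup\{z_0\}$. Then $\int\Gamma\varphi u\,dx\to u(z_0)$, and $\Gamma-v=\min(\Gamma,h/r)$. For each $\delta>0$,
$$\int\varphi\min(\Gamma,h/r)\,dx\le C\delta^N+\int_{\{|x-x_0|>\delta\}}\varphi\,\Gamma\,dx,$$
and the last integral tends to $0$ as $t\uparrow t_0$. This proves \eqref{trace}. In particular, no vanishing integral condition has to be assumed.

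Since $u$ is continuous and $\LL^*v$ is a measure, Lemma \ref{chain}(ii) gives Green's identity
$$Y^*(uv)+\dv_X(uAXv-vAXu-uvb)=u\,\LL^*v-fv\qquad\text{in }U^-\cap\Omega .$$
Let $\zeta(t)$ decrease from $1$ to $0$ in the interval $[t_0-2\e,t_0-\e]$. All the terms above are supported in $\overline{\Omega_r}$, so we may test with $\zeta$. We find
$$-\int\zeta'uv\,dz=\int\zeta u\,d\mu_r+\frac1r\int_{\Omega_r}\zeta qu\,dz-\int\zeta fv\,dz .$$
By \eqref{trace} the left hand side tends to $u(z_0)$ as $\e\to0$. Taking first $u=1$ and $f=c$, we see that $\mu_r$ is finite. Dominated convergence then gives \eqref{S}.

For $\varrho\le r$ we have $\varrho^{-1}|\Omega_\varrho|\le C\int_{\Omega_r}\Gamma$. Thus the volume integrals in \eqref{S}, written for the radius $\varrho$, are bounded uniformly in $\varrho$, and so are the masses of $\mu_\varrho$. Average \eqref{S} over $\varrho\in\,]0,r[$. By \eqref{dis} and the substitution $y=1/\varrho$,
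$$\int_0^r\Big(\int u\,d\mu_\varrho\Big)d\varrho=\int_{\Omega_r}u\,\EE\,\gamma^{-2}dz,$$
with absolute convergence. This proves \eqref{V}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The function $w=u(z_0)-u$ is continuous and non-negative, vanishes at $z_0$, and satisfies $\LL w=c\,u(z_0)-f\le0$. Let $O\Subset\Omega$ be an open set containing $z_0$. Proposition \ref{prop} with $u_k=w$ shows that $w=0$ in the corresponding set $D$.

Any curve in the definition of $\mathscr A_{z_0}$ lies in some such $O$. Approximating its controls in $L^1$ by piecewise constant ones, we see that its endpoint belongs to $\overline{\mathscr R}=\overline D$. Since $D\subset\mathscr A_{z_0}$ is open, $w=0$ in $\overline{\mathscr A_{z_0}}\cap\Omega$ and the interior of this set is dense in it. In the interior, $f=\LL u=c\,u(z_0)$ a.e.
\end{proof}

\section{The surface formula for every radius}

To prove Theorem \ref{T3} we must show that $\mu_r$ gives no mass to the critical set. In the setting of Section 3, let $A$ and $b$ be as in [C], let $g$ be locally bounded, and let $v$ be a weak solution to
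\begin{equation}\label{M}
\mathscr Mv:=\dv_X(AXv)+Yv+\scp{b,Xv}=g .
\end{equation}
Let $\beta_\e$ be smooth convex functions vanishing on $]-\infty,0]$, with $\beta_\e''$ of integral one and supported in $]0,\e[$. By Lemma \ref{chain},
\begin{equation}\label{muv}
\mu[v]:=\mathscr Mv_+-g\chi_{\{v>0\}}=\lim_{\e\to0}\beta_\e''(v)\scp{AXv,Xv}\,dz
\end{equation}
is a non-negative measure concentrated on $\{v=0\}$.

\begin{lemma}\label{second}
If $A$ and $Xv$ are continuous and $X_iX_jv,\ Yv\in L^1_\loc$, then $\mu[v](\{Xv=0\})=0$.
\end{lemma}

\begin{proof}
By \eqref{M}, the continuous field $V=AXv$ satisfies $\dv_XV\in L^1_\loc$. Let $\varphi\in C_c^\infty(O)$, and let $\eta\in C_c^\infty(\R^m)$ be supported in the unit ball and equal to $1$ near $0$. Put $\eta_\delta=\eta(Xv/\delta)$ and $V_\delta=\varphi\eta_\delta V$. Then
$$\dv_XV_\delta=\eta_\delta\big(\varphi\dv_XV+\scp{V,X\varphi}\big)+\varphi\scp{V,X\eta_\delta}.$$
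The last term is bounded by $C|\varphi|\sum|X_iX_jv|\,\chi_{\{0<|Xv|<\delta\}}$. By dominated convergence, $\dv_XV_\delta$ has a limit in $L^1$ as $\delta\to0$. This limit is $0$, because $V_\delta\to0$ uniformly. Now \eqref{muv} gives
$$\int\varphi\eta_\delta\,d\mu[v]=\lim_{\e\to0}\int\scp{V_\delta,X\beta_\e'(v)}\,dz=-\int_{\{v>0\}}\dv_XV_\delta\,dz\ \longrightarrow\ 0\quad\text{as }\delta\to0 .$$
The left hand side tends to $\int_{\{Xv=0\}}\varphi\,d\mu[v]$.
\end{proof}

For H\"older continuous $A$ second derivatives are not available. We reduce to Lemma \ref{second} by a blow-up argument, in the spirit of the work of Kenig, Preiss and Toro on harmonic measure \cite{KPT}. We use the lifted fields of Section \ref{lifting}. Lifting changes $b$ by a bounded term and replaces $\mu[v]$ by its product with Lebesgue measure. Rescaling by $\Phi_{z,\delta}$ produces a first order coefficient of size $O(\delta)$.

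For a constant symmetric positive matrix $A_0=(a^0_{ij})$, the operator $\widehat{\mathscr M}=\sum a^0_{ij}\widehat X_i\widehat X_j+\widehat Y$ is hypoelliptic \cite{Ho}. By the closed graph theorem,
\begin{equation}\label{hypo}
\|P\|_{C^l(B_{1/2})}\le C_l\sup_{B_1}|P|\qquad\text{whenever }\widehat{\mathscr M}P=0\text{ in }B_1 .
\end{equation}

\begin{lemma}\label{comp}
Let $(X^k,Y^k)\to(\widehat X,\widehat Y)$, and let $v_k$ be locally uniformly bounded weak solutions to
\begin{equation}\label{pert}
\dv_{X^k}(A_kX^kv_k+F_k)+Y^kv_k+\scp{b_k,X^kv_k}=g_k .
\end{equation}
If $A_k-A_0$, $F_k$, $b_k$ and $g_k$ tend to $0$ in $L^\infty_\loc$, then a subsequence of $(v_k)$ converges locally uniformly to a smooth solution of $\widehat{\mathscr M}P=0$.
\end{lemma}

\begin{proof}
By \eqref{Cacc} and Lemma \ref{sub}(i), a subsequence converges in $L^2_\loc$. The limit $P$ solves $\widehat{\mathscr M}P=0$, so it is smooth. On relatively compact sets $v_k-P$ is a $(\Lambda,\kappa_k)$-solution with $\Lambda$ fixed and $\kappa_k\to0$. Apply Lemma \ref{DG}.
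\end{proof}

\begin{lemma}\label{grad}
Let $A$ be H\"older continuous with exponent $\alpha\le1$, and let $\sigma=\alpha/2$. Then $Xv$ is continuous. Moreover, locally uniformly for $z$ in $S=\{v=0,\ Xv=0\}$, we have for small $\delta$ and $0<s\le1$
\begin{equation}\label{decay}
\sup_{\BB(z,s\delta)}|v|\le Cs^{1+\sigma}\Big(\sup_{\BB(z,\delta)}|v|+\delta^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
We follow Caffarelli's compactness method \cite{Ca}. Fix a point $z_1$ and let $A_0=A(z_1)$. By \eqref{hypo}, a solution of $\widehat{\mathscr M}P=0$ with $|P|\le1$ in $B_1$ differs from an affine function of $\xi'$ by at most $C\theta^2$ in $\widehat B_\theta$, for $\theta<1/2$. Fix $\theta$ with $C\theta^2\le\frac12\theta^{1+\sigma}$.

Arguing by contradiction with Lemma \ref{comp}, we find $\e>0$ and $C_0$ with the following property. Suppose that $|w|\le1$ solves an equation of the form \eqref{pert} in $B_1$, for a system rescaled with $\delta\le\e$, and that $|A-A_0|,|F|,|b|,|g|\le\e$. Then there is an affine function $\ell(\xi')$, with coefficients bounded by $C_0$, such that $|w-\ell|\le\theta^{1+\sigma}$ in $\widehat B_\theta$.

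We work in a neighborhood of $z_1$ where $|A-A_0|\le\e$. Fix $z$ and a small $\delta$, and set
$$\delta_j=\theta^j\delta,\qquad J=\delta^{-1}\sup_{\BB(z,\delta)}|v|+2\delta(1+\|g\|_\infty)/\e,\qquad C_1=C_0/(1-\theta^\sigma).$$
We construct affine functions $\ell_j$ of the weight one coordinates of the chart $\Phi_{z,1}$, with slopes $p_j$, such that $\ell_0=0$ and
\begin{equation}\label{iter}
\sup_{\BB(z,\delta_j)}|v-\ell_j|\le J\delta_j\theta^{j\sigma},\qquad |p_{j+1}-p_j|\le C_0J\theta^{j\sigma}.
\end{equation}
Suppose $\ell_0,\dots,\ell_j$ are given, so that $|p_j|\le C_1J$. By (L1), in $\BB(z,\delta_j)$ we have $X\ell_j=p_j+O(|p_j|\delta_j)$ and $Y\ell_j=O(|p_j|)$. Hence $v-\ell_j$ solves an equation of the form \eqref{pert} with
$$F=AX\ell_j-A(z)p_j=O(|p_j|\delta_j^\alpha)$$
and with right hand side $g+O(|p_j|)$. The function $w=(v-\ell_j)\circ\Phi_{z,\delta_j}/(J\delta_j\theta^{j\sigma})$ then solves a rescaled equation in which $|F|\le CC_1\delta^\alpha$ and $|g|\le\e/2+CC_1\delta$. If $\delta$ is small, independently of $j$, the property above applies to $w$ and gives $\ell_{j+1}$.

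Let $p(z)=\lim p_j$. By \eqref{Cacc} applied to $w$, the mean of $|Xv-p(z)|^2$ over $\BB(z,\delta_j/2)$ is at most $CJ^2\theta^{2j\sigma}$. Comparing these means at nearby points, we see that $p$ is continuous, and $Xv=p$ a.e. If $z\in S$, then $v(z)=0$ and $p(z)=0$. In this case \eqref{iter} gives $|\ell_j|\le CJ\delta_j\theta^{j\sigma}$ in $\BB(z,\delta_j)$, and \eqref{decay} follows.
\end{proof}

\begin{proposition}\label{crit}
If $A$ is H\"older continuous, then $\mu[v](\{Xv=0\})=0$.
\end{proposition}

\begin{proof}
Write $\mu=\mu[v]$; we must show that $\mu(S)=0$. We argue in a small relatively compact set. Let $L$ be a constant for Vitali's covering lemma: every family of small balls $\BB$ has a disjoint subfamily whose $L$-fold enlargements cover it. For $z\in S$ let $m(\delta)=\sup_{\BB(z,\delta)}|v|$. Let $S_1$ be the set of $z\in S$ where $m(\delta)/\delta^2$ is unbounded as $\delta\to0$, and let $S_2=S\setminus S_1$.

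By \eqref{muv} and (L2), if $w=v\circ\Phi_{z,\delta}/J$ and $\mu[w]$ refers to the rescaled equation, then
\begin{equation}\label{scale}
\mu(\Phi_{z,\delta}(E))\quad\text{is comparable to}\quad J\delta^{Q-2}\mu[w](E).
\end{equation}

\emph{The set $S_1$.} Let $z\in S_1$. Choose $\delta_k$ almost maximizing $m(\delta)/\delta^2$ on $[1/k,\delta_0]$, with $\delta_0$ small and fixed. Then $\delta_k\to0$ and $m(\delta_k)/\delta_k^2\to\infty$. The functions $v_k=v\circ\Phi_{z,\delta_k}/m(\delta_k)$ satisfy $|v_k|\le2R^2$ in $\widehat B_R$ for $1\le R\le\delta_0/\delta_k$. By Lemma \ref{comp} with $A_0=A(z)$, a subsequence converges locally uniformly to an entire solution of $\widehat{\mathscr M}P=0$ such that
$$P(0)=0,\qquad\sup_{B_1}|P|=1,\qquad\sup_{\widehat B_R}|P|\le2R^2\quad(R\ge1).$$
Applying \eqref{hypo} to $R^{-2}P\circ\mathsf D_R$ and letting $R\to\infty$, we see that $P$ is a polynomial. By \eqref{Cacc}, $X^k(v_k)_+\to\widehat XP_+$ weakly in $L^2_\loc$, and so $\mu[v_k]\to\mu[P]$.

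We claim that $\mu[P]\ne0$. Otherwise $P_+$ and $P_-$ are non-negative solutions that vanish at $0$. By Proposition \ref{prop} they both vanish in the same non-empty open set, so $P\equiv0$, a contradiction. Fix $R$ with $\mu[P](\widehat B_R)>0$. Then $\liminf\mu[v_k](\widehat B_R)>0$.

Let $S^k=\Phi_{z,\delta_k}^{-1}(S)\cap\widehat B_{LR}$, and suppose that $\xi_k\in S^k$ and $\xi_k\to\xi$. Apply \eqref{decay} at the point $\Phi_{z,\delta_k}(\xi_k)$ with $\delta=\delta_k$. It gives $|v_k(e^{sX_j^k}\xi_k)|\le C|s|^{1+\sigma}$ for small $|s|$, with $C$ independent of $k$. In the limit we obtain $\widehat XP(\xi)=0$. So the sets $S^k$ accumulate only on a compact subset of $\{\widehat XP=0\}$, which is $\mu[P]$-null by Lemma \ref{second}. Hence $\mu[v_k](S^k)\to0$, and by \eqref{scale}
$$\liminf_{\delta\to0}\frac{\mu(S\cap\BB(z,L\delta))}{\mu(\BB(z,\delta))}=0\qquad\text{for every }z\in S_1 .$$
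Given $\e>0$, cover $S_1$ by small balls for which this ratio is less than $\e$. Vitali's lemma bounds $\mu(S_1)$ by $\e$ times the measure of a fixed compact set. Thus $\mu(S_1)=0$.

\emph{The set $S_2$.} For $z\in S_2$ the functions $v_\delta=\delta^{-2}v\circ\Phi_{z,\delta}$ are locally bounded, uniformly as $\delta\to0$, and they solve equations with bounded right hand side. By \eqref{Cacc} their gradients along the rescaled fields are bounded in $L^2_\loc$. By \eqref{muv} and \eqref{scale}, $\mu(\BB(z,\delta))\le C_z\delta^Q$. The covering lemma then shows that the restriction of $\mu$ to $S_2$ is absolutely continuous with respect to Lebesgue measure.

Lebesgue almost every $z\in S_2$ is a density point of $\{v=0\}$ with respect to the balls $\BB$. At such a point $\chi_{\{v_\delta>0\}}\to0$ in $L^1_\loc$. Every term in the weak form of $\mu[v_\delta]$ is an integral over $\{v_\delta>0\}$ of a function bounded in $L^2$. Therefore $\mu[v_\delta]\to0$, that is, $\mu(\BB(z,\delta))=o(\delta^Q)$. One more application of the covering lemma gives $\mu(S_2)=0$.
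\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
With $q$ as in \eqref{h1}, the function $v=\Gamma-1/r$ solves
$$\dv_X(AXv)-Yv-\scp{b,Xv}=q\Gamma\qquad\text{in }U^-.$$
This equation has the form \eqref{M}, and $\mu[v]=\mu_r$ by \eqref{approx} and \eqref{muv}. In case (a), Lemma \ref{grad} and Proposition \ref{crit} show that $X\Gamma$ is continuous and that $\mu_r(\{X\Gamma=0\})=0$. In case (b) we use Lemma \ref{second}.

In the open set $\{X\Gamma\ne0\}$ the field $X\Gamma/\EE$ is continuous. We may therefore let $\e\to0$ in the identity $X\beta_\e'(v)=(X\Gamma/\EE)\,\beta_\e''(v)\EE$, and we get
\begin{equation}\label{normal}
X\chi_{\Omega_r}=\frac{X\Gamma}{\EE}\,\mu_r\qquad\text{in }\{X\Gamma\neq0\}.
\end{equation}
Taking total variations gives \eqref{KP}.
\end{proof}

\begin{remark}\label{group}
In the setting of \cite{PP} the derivative $Y\Gamma$ is also continuous, so \eqref{normal} holds with $\nabla_{\mathbb G}=(X,Y)$ in place of $X$. Thus $\mu_r=K_{\mathbb G}P_{\mathbb G}(\Omega_r,\cdot)$ in $\{X\Gamma\ne0\}$, where $K_{\mathbb G}=\EE/|\nabla_{\mathbb G}\Gamma|$ and $P_{\mathbb G}$ is the perimeter of the group. In that open set $\psi_r$ is a $\mathbb G$-regular surface. By Magnani's theorem \cite[Theorem 4.1]{Ma}, as recalled in \cite[Section 3]{PP}, on such a surface $P_{\mathbb G}$ is the normalized spherical measure $\mathcal S_{\mathbb G}^{\mathcal Q-1}$. Both $K_{\mathbb G}$ and $\mu_r$ vanish on $\{X\Gamma=0\}$. Hence
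$$\int_{\psi_r}u\,d\mu_r=\int_{\psi_r}K_{\mathbb G}\,u\,d\mathcal S_{\mathbb G}^{\mathcal Q-1}$$
for every radius allowed in Theorem \ref{T2}.
\end{remark}

\section{Examples}

\begin{example}
Theorems \ref{T1}, \ref{T2} and \ref{T4} apply, with bounded measurable coefficients, to parabolic operators on Carnot groups and to Kolmogorov operators satisfying [H], whether or not they are dilation invariant. They also apply to
$$\partial_{x_1}(a\,\partial_{x_1}u)+\sin x_1\,\partial_{x_2}u-\partial_tu .$$
Here $[X_1,Y]=\cos x_1\,\partial_{x_2}$ and $[X_1,[X_1,Y]]=-\sin x_1\,\partial_{x_2}$. So [H] holds, but the Lie algebra is not nilpotent and there is no underlying homogeneous group. If $a$ is H\"older continuous, Theorem \ref{T3} applies as well.
\end{example}

We finally show that H\"older continuity cannot be replaced by continuity in Theorem \ref{T3}(a). The idea of building coefficients from a singular measure comes from the examples of singular elliptic measures in \cite{CFK}.

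\begin{proposition}\label{counter}
Let $N=m=1$ and $r>0$. There are a continuous function $a$, with $\frac12\le a\le2$, and a fundamental solution $\Gamma$ of the adjoint of $\LL=\partial_x(a\,\partial_x)-\partial_t$ with the following properties, where $h\equiv1$. The set $\Omega_r$ is the usual heat ball, and $\partial_x\Gamma$ exists $P_X(\Omega_r,\cdot)$-a.e. The measure $\mu_r$ is not absolutely continuous with respect to $P_X(\Omega_r,\cdot)$, and
$$\int_{\psi_r}K\,dP_X(\Omega_r,\cdot)<1 .$$
In particular, the surface formula with kernel $K$ fails for $u\equiv1$.
\end{proposition}

\begin{proof}
Let $\Gamma_0$ be the backward heat kernel and $\xi=\Gamma_0-1/r$. Take a point where $\xi=0$ and $\xi_x\ne0$. Since $\xi_t=-\xi_{xx}$, near this point there is a function $s$, vanishing at the point, with $s_x=\xi$ and $s_t=-\xi_x$. The pair $(\xi,s)$ is a system of coordinates in a small neighborhood $V=\{|\xi|,|s|<\ell\}$, with $\ell<1/2$, in which $|\xi_x|$ and $\Gamma_0$ are bounded away from zero.

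By \cite{Ka} there is a continuous, non-decreasing, singular function $F_0$, not constant in any neighborhood of $0$, such that $F_0(s+\tau)+F_0(s-\tau)-2F_0(s)=o(\tau)$ uniformly in $s$. Let $\chi\in C_c^\infty(]-\ell/2,\ell/2[)$ satisfy $0\le\chi\le1$ and $\chi=1$ near $0$. The function $F=\chi F_0$ has the same property of second differences. It therefore differs from an affine function by $o(\tau)$ on every interval of length $2\tau$.

Let $\phi_\tau$ be an even non-negative mollifier supported in $[-\tau,\tau]$, and let $H(\tau,s)=F*\phi_\tau(s)$. Then $H_\tau=o(1)$ and all second derivatives of $H$ are $o(1/\tau)$, because the corresponding kernels annihilate affine functions. Also $H_s\ge-C$, and $H_s=O(|\log\tau|)$ as $\tau\to0$.

Put $w=\chi(\xi)H(\xi^2,s)$, which has compact support in $V$. The functions $w_\xi/\xi$, $w_{\xi\xi}$, $\xi w_{\xi s}$ and $\xi^2w_{ss}$ tend to $0$ uniformly as $\xi\to0$. For small $\kappa>0$ let $\Psi=s+\kappa w$ and $d=1+\kappa w_s\ge\frac12$. The chain rule gives, for $\xi\ne0$,
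$$\Psi_x=\xi(d+\kappa o_1),\qquad \Psi_t=-\xi_x(d+\kappa o_2),\qquad \Psi_{xx}=\xi_x(d+\kappa o_3),$$
where the $o_i$ are continuous, independent of $\kappa$, compactly supported in $V$, and zero on $\{\xi=0\}$.

Define $a=-\Psi_t/\Psi_{xx}$ in $V\setminus\{\xi=0\}$, and $a=1$ elsewhere. Define $\Gamma=1/r+\Psi_x$ in $V$, and $\Gamma=\Gamma_0$ elsewhere. For small $\kappa$ the function $a$ is continuous and lies in $[\frac12,2]$. The function $\Gamma$ is continuous and positive, $\Gamma_x\in L^2_\loc$, and $\{\Gamma>1/r\}=\{\xi>0\}$. In $V$ we have $\partial_x(a\Gamma_x)=-\Psi_{tx}=-\Gamma_t$, so $\Gamma$ is a fundamental solution.

For $\varphi\in C_c^\infty(V)$, formula \eqref{mur} reads $\int\varphi\,d\mu_r=\int_{\{\xi>0\}}(\Psi_t\varphi_x-\Psi_x\varphi_t)\,dz$. On the arc $V\cap\{\xi=0\}$ we have $\Psi=s+\kappa F(s)$, so by Green's theorem $\mu_r=ds+\kappa\,dF$ there. On the same arc $P_X(\Omega_r,\cdot)=dt=|\xi_x|^{-1}ds$. Hence $\mu_r$ has the non-zero singular part $\kappa\chi\,dF_0$.

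Along a line $t=\text{const}$ through a point of the arc, $s$ varies by $O(\xi^2)$. So $d$ tends to $1+\kappa F'(s)$ at every point where $F$ is differentiable, and there $\Gamma_x=\xi_x(1+\kappa F'(s))$. Moreover $F'=\chi'F_0$ a.e. For $\Gamma_0$ the integral of $K$ over $\psi_r$ equals $1$. Therefore
$$\int_{\psi_r}K\,dP_X(\Omega_r,\cdot)=1+\kappa\int\chi'F_0\,ds=1-\kappa\int\chi\,dF_0<1 .\qedhere$$
\end{proof}

\end{document}
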